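\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\cscK}{cscK}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\JNA}{J^{\mathrm{NA}}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{A short proof that the cscK condition is very general}
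\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan has shown that, in a flat family of smooth polarised varieties with finite automorphism groups, the fibres carrying a constant scalar curvature K\"ahler (cscK) metric are parametrised by a countable intersection of Zariski open sets. We give a short proof.

Field automorphisms of $\C$ preserve uniform K-stability, and hence, by Trusiani's theorem, the existence of a cscK metric. The complement of the cscK locus is thus an analytically closed union of Galois orbits, and the closure of each orbit is one of countably many subvarieties. The argument uses no arcs, stability of pairs, Hilbert schemes or constructibility theorems, and it gives a field of definition for the exceptional subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,L)$ be a smooth polarised complex variety with finite automorphism group. Whether $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric is now known to be a question of algebraic geometry, as the Yau--Tian--Donaldson conjecture predicted. Following work of Chen--Cheng and Li \cite{CC,CL}, algebraic criteria were found by Boucksom--Jonsson and Darvas--Zhang \cite{BJ,DZ}, and Trusiani has shown that uniform K-stability is such a criterion \cite{AT}.

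One then expects the cscK condition to vary algebraically. Let $(\X,\L)\to B$ be a flat family of smooth polarised varieties, each with finite automorphism group, and write $B_{\cscK}$ for the set of $b\in B$ such that $c_1(\L_b)$ contains a cscK metric. We give a new proof of the following theorem, whose first sentence is the main result of Dervan \cite[Theorem 1.1]{RD}.

\begin{theorem}\label{main}
The locus $B_{\cscK}$ is a countable intersection of Zariski open subsets of $B$. More precisely, if the family is defined over a countable algebraically closed field $k\subset\C$, then $B\setminus B_{\cscK}$ is a union of closed subvarieties defined over $k$.
\end{theorem}

Such a field $k$ always exists. The base may be singular or reducible, and $B_{\cscK}$ may be empty. The second sentence makes the words ``very general'' explicit. For example, suppose the family is defined over $\overline{\Q}$, the base is a Zariski open subset of $\A^1$, and one fibre is cscK. Then the fibre over every transcendental number is cscK.

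It is conjectured that $B_{\cscK}$ is Zariski open. For K\"ahler--Einstein metrics on Fano manifolds this was proved by Odaka, through K-stability, and by Donaldson, directly \cite{YO,SD}. Zhang--Zhou have proved it for a range of polarised surfaces \cite{ZZ}. In general, the only earlier proof of the weaker Theorem \ref{main} that we know is Dervan's.

That proof starts from two facts: Trusiani's theorem, which concerns a single variety, and the classical openness of $B_{\cscK}$ in the analytic topology. The problem is to pass from these to a statement about the Zariski topology of $B$, and in \cite{RD} this takes four steps. First, test configurations are replaced by arcs, using work of Dervan--Reboulet \cite{DR}. Next, stability at each exponent is translated, through the CM line bundle on a Hilbert scheme and a numerical criterion, into Paul's stability of pairs. Semistability of pairs is then shown to be constructible, by a stratification argument. Finally, an induction on dimension combines the resulting description of $B_{\cscK}$ with analytic openness.

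We start from the same two facts, and replace these four steps by a symmetry. The group $G=\Aut(\C/k)$ acts on the complex points of $B$. Uniform K-stability is a condition on the weights of certain $\Gm$-representations, and these integers are unaffected by field automorphisms. So $B\setminus B_{\cscK}$ is $G$-invariant as well as analytically closed. Since each $G$-orbit is analytically dense in a subvariety defined over $k$, the theorem follows. In particular, we never have to parametrise degenerations or study how they vary with $b$.

The facts we need about $G$ are old, and belong to Weil's theory of generic points \cite{AW}. They are commonly used in the study of algebraic cycles, for instance to identify a very general fibre with the geometric generic fibre \cite[Lemma 2.1]{CV} or to find fields of definition of Hodge loci \cite{Voi}. See also \cite[Section 1.2]{BJK} for the remark that, in a countable Noetherian scheme, a set stable under specialisation is a countable union of closed sets. What we add is the observation that these ideas, applied to K-stability, suffice for Theorem \ref{main}.

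The same argument recovers Dervan's description of the uniformly arc K-stable locus (Corollary \ref{arcs}). We do not address his results on stability of pairs, which are of independent interest. Nor does the method give Zariski openness: the subset $\Z\subset\C$ is both closed and $\Aut(\C)$-invariant.

\subsection*{Notation}
Varieties are reduced, separated and of finite type over $\C$, and $b\in B$ means that $b$ is a complex point. Polarisations are ample $\Q$-line bundles, and $\Aut(X,L)$ is taken modulo the scalars acting on $L$. Smooth polarised varieties are taken to be connected until Remark \ref{disconnected}, which removes this convention. We write $\Aut(\C)$ for the group of all field automorphisms of $\C$, and $\Aut(\C/k)$ for the subgroup fixing $k$ pointwise.

\section{Preliminaries}

\subsection{Uniform K-stability and cscK metrics}
We follow the conventions of Boucksom--Hisamoto--Jonsson \cite[Sections 2, 3, 7 and 8]{BHJ}. Let $(X,L)$ be a smooth polarised variety.

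\begin{definition}\label{tc}
A \emph{test configuration} $(\Y,\M)$ for $(X,L)$ consists of a normal variety $\Y$ with a flat projective morphism to $\A^1$, a $\Gm$-action on $\Y$ lifting the standard one on $\A^1$, a linearised relatively ample $\Q$-line bundle $\M$, and an isomorphism $(\Y_1,\M_1)\cong(X,L)$.
\end{definition}

For $m$ sufficiently divisible, let $N_m$, $w_m$ and $\lambda_m$ be the dimension, the total weight and the largest weight of the $\Gm$-representation $H^0(\Y_0,m\M_0)$. There is an expansion $w_m/(mN_m)=F_0+F_1m^{-1}+O(m^{-2})$, and one sets
\begin{equation}\label{invariants}
\DF(\Y,\M)=-2F_1,\qquad \JNA(\Y,\M)=\lim_{m\to\infty}\frac{\lambda_m}{m}-F_0.
\end{equation}

\begin{definition}[\cite{BHJ,uniform}]
We call $(X,L)$ \emph{uniformly K-stable} if, for some $\delta>0$, every test configuration satisfies $\DF(\Y,\M)\geq\delta\,\JNA(\Y,\M)$.
\end{definition}

We quote two results from K\"ahler geometry. Both are also inputs to the proof in \cite{RD}.

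\begin{theorem}[Trusiani {\cite[Theorem A]{AT}}]\label{ytd}
Let $(X,L)$ be a smooth polarised variety with $\Aut(X,L)$ finite. Then $c_1(L)$ contains a cscK metric if and only if $(X,L)$ is uniformly K-stable.
\end{theorem}

\begin{theorem}[Fujiki--Schumacher \cite{FS}]\label{open}
For a flat family $(\X,\L)\to B$ of smooth polarised varieties with finite automorphism groups, $B\setminus B_{\cscK}$ is closed in the analytic topology.
\end{theorem}

For smooth $B$, Theorem \ref{open} is an application of the implicit function theorem. The case of arbitrary $B$ follows by pulling the family back along a resolution $B'\to B$, which is surjective and takes analytically closed sets to analytically closed sets.

\subsection{Conjugate varieties}\label{sec:conj}
Let $\sigma\in\Aut(\C)$. The \emph{conjugate} $Y^\sigma$ of a $\C$-scheme $Y$ is its base change along $\Spec\sigma\colon\Spec\C\to\Spec\C$. Concretely, one applies $\sigma$ to the coefficients of the equations of $Y$. Morphisms and line bundles are conjugated in the same way, and conjugation by $\sigma^{-1}$ is the inverse operation. Like any extension of the ground field, conjugation commutes with fibre products, preserves flatness, smoothness, projectivity and ampleness, and satisfies
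\begin{equation}\label{sections}
H^0(Y^\sigma,M^\sigma)=H^0(Y,M)\otimes_{\C,\sigma}\C
\end{equation}
for a line bundle $M$ on $Y$. It also preserves normality and connectedness, since the projection $Y^\sigma\to Y$ is an isomorphism of abstract schemes.

A polarised family $(\X,\L)\to B$ is \emph{defined over} $k\subset\C$ if it is the base change of a family $(\X_k,\L_k)\to B_k$ of schemes of finite type over $k$. Every family is defined over a countable algebraically closed field. Indeed, the schemes, the morphism and a multiple of $\L$ are described in finitely many affine charts by finitely many polynomials, and one takes the algebraic closure of the field generated by their coefficients \cite[\S 8]{EGA}.

Fix such a field $k$, and put $G=\Aut(\C/k)$. A point $b\in B$ is a $k$-morphism $\Spec\C\to B_k$, and $G$ acts on these points by $\sigma(b)=b\circ\Spec\sigma$. In affine coordinates over $k$, this simply applies $\sigma$ to each coordinate of $b$. As $(\X_b,\L_b)$ is the pullback of $(\X_k,\L_k)$ along $b$, transitivity of base change gives
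\begin{equation}\label{fibres}
(\X_{\sigma(b)},\L_{\sigma(b)})\cong(\X_b^\sigma,\L_b^\sigma)\qquad\text{for all }\sigma\in G.
\end{equation}

We call a subset of $B$ \emph{$k$-closed} if it is the set of complex points of a closed subscheme of $B_k$. There are only countably many $k$-closed subsets, because $B_k$ is covered by finitely many spectra of countable Noetherian rings, and such a ring has countably many ideals.

\section{Main results}

\subsection{Conjugation preserves the cscK condition}

\begin{proposition}\label{invariance}
Let $(X,L)$ be a smooth polarised variety with $\Aut(X,L)$ finite, and let $\sigma\in\Aut(\C)$. Then $c_1(L)$ contains a cscK metric if and only if $c_1(L^\sigma)$ does.
\end{proposition}

\begin{proof}
Conjugation identifies the groups $\Aut(X,L)$ and $\Aut(X^\sigma,L^\sigma)$, so both are finite. By Theorem \ref{ytd}, it is enough to show that conjugation preserves uniform K-stability.

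The line $\A^1$, its points $0$ and $1$, the group $\Gm$ and its action on $\A^1$ are all defined over $\Q$, so they are their own conjugates. Hence $(\Y,\M)\mapsto(\Y^\sigma,\M^\sigma)$ takes test configurations for $(X,L)$ to test configurations for $(X^\sigma,L^\sigma)$. Using $\sigma^{-1}$, we see that every test configuration for $(X^\sigma,L^\sigma)$ arises in this way.

By \eqref{sections}, the representation $H^0(\Y_0^\sigma,m\M_0^\sigma)$ is the base change along $\sigma$ of $H^0(\Y_0,m\M_0)$. Each character $t\mapsto t^\lambda$ of $\Gm$ is defined over $\Q$, so the two representations have the same weights with the same multiplicities. Thus \eqref{invariants} gives
$$\DF(\Y^\sigma,\M^\sigma)=\DF(\Y,\M),\qquad \JNA(\Y^\sigma,\M^\sigma)=\JNA(\Y,\M),$$
and $(X,L)$ is uniformly K-stable exactly when $(X^\sigma,L^\sigma)$ is.
\end{proof}

\subsection{Closures of Galois orbits}
We keep the notation of Section \ref{sec:conj}. For $b\in B$, let $Z_b$ be the smallest $k$-closed subset containing $b$. The following lemma is classical.

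\begin{lemma}\label{orbits}
The orbit $G\cdot b$ is dense in $Z_b$ for the analytic topology.
\end{lemma}

\begin{proof}
A point $b\in B$ amounts to a scheme-theoretic point $\xi\in B_k$ together with a $k$-embedding $\iota\colon\kappa(\xi)\to\C$ of its residue field, and $\sigma\in G$ sends $(\xi,\iota)$ to $(\xi,\sigma\circ\iota)$. Let $\iota'$ be a second $k$-embedding of $\kappa(\xi)$. Since $\kappa(\xi)$ is countable, transcendence bases of $\C$ over the images of $\iota$ and of $\iota'$ both have the cardinality of $\C$. Choosing a bijection between them and passing to algebraic closures extends $\iota'\circ\iota^{-1}$ to an element of $G$.

So $G\cdot b$ consists of all the points lying over $\xi$. As $Z_b$ consists of the points lying over the closure of $\xi$, this says that
\begin{equation}\label{orbit}
G\cdot b=\bigcap_W\,(Z_b\setminus W),
\end{equation}
where $W$ runs over the countably many $k$-closed sets $W\subsetneq Z_b$.

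The complex variety $Z_b$ is irreducible, because $k$ is algebraically closed. Each nonempty Zariski open subset $Z_b\setminus W$ is therefore open and dense in the analytic topology \cite[Chapter I, \S 10, Theorem 1]{DM}. Since $Z_b$ is locally compact and Hausdorff in this topology, the intersection \eqref{orbit} is dense by Baire's theorem.
\end{proof}

\subsection{Applications to families}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=B\setminus B_{\cscK}$ and take $b\in S$. By \eqref{fibres} and Proposition \ref{invariance}, $S$ contains the orbit $G\cdot b$. By Theorem \ref{open}, $S$ is analytically closed, so it contains $Z_b$ by Lemma \ref{orbits}. Hence
$$S=\bigcup_{b\in S}Z_b.$$
Each $Z_b$ is $k$-closed, so only countably many distinct sets occur in this union.
\end{proof}

\begin{remark}\label{disconnected}
The theorem also holds when the fibres are allowed to be disconnected. A disconnected $(X,L)$ is cscK exactly when each component is cscK and the average scalar curvatures of the components agree. These averages are determined by the Hilbert polynomials of the components, which are preserved by conjugation and by deformation. Moreover, locally in the analytic topology of $B$, the family is a disjoint union of families with connected fibres. So Proposition \ref{invariance} and Theorem \ref{open} extend to this case by applying them to each component, and the proof above is unchanged.
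\end{remark}

Although it played no part above, the intermediate result \cite[Theorem 1.2]{RD} also follows from \eqref{orbit}. We refer to \cite[Section 2.1]{RD} for uniform arc K-stability, in which test configurations are replaced by models of $(X,L)$ over $\C[\![t]\!]$.

\begin{corollary}\label{arcs}
In any flat family of polarised varieties, smooth or not, the set of $b\in B$ with uniformly arc K-stable fibre has the form $\bigcup_i\bigcap_j C_{ij}$ for countably many constructible sets $C_{ij}$.
\end{corollary}

\begin{proof}
By \eqref{orbit}, there are countably many $G$-orbits, and each is a countable intersection of locally closed sets. So every $G$-invariant subset of $B$ has the stated form, and by \eqref{fibres} it is enough to see that conjugation preserves uniform arc K-stability.

Let $\sigma$ act on $\C[\![t]\!]$ coefficientwise. Base change along this automorphism is a bijection from models of $(X,L)$ to models of $(X^\sigma,L^\sigma)$. It preserves Hilbert polynomials, intersection numbers, and the orders at $t=0$ of rational sections of determinant line bundles. The Donaldson--Futaki invariant and the norm of a model are defined in terms of these numbers, so both are preserved.
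\end{proof}

\end{document}
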